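\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vp}{\varepsilon}

\begin{document}

\title{THE HAAGERUP CONSTANT OF AN AMENABLE CROSSED PRODUCT, WITHOUT DUALITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nilsen and Smith that the Haagerup
constant of a $C^*$-algebra is unchanged on passing to a crossed product by an
amenable locally compact group. The proof takes place in multiplier algebras,
where it reduces to one covariance identity, and it uses no duality theorem.
The same method deals directly with coactions and with the other approximation
properties which they considered.
\end{abstract}

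\noindent 2020 Mathematics Subject Classification Numbers: 46L55, 46L07, 46L06

\section{Introduction}\label{sec1}

The {\it Haagerup constant} $\Lambda(\cl A)\in[0,\infty]$ of a $C^*$-algebra
$\cl A$ is the infimum of the numbers $r$ for which the identity of $\cl A$ is
a point norm limit of finite rank maps of completely bounded norm at most $r$.
When it is finite, $\cl A$ has the {\it completely bounded approximation
property} (CBAP), \cite{CH,H}. The main theorem of Nilsen and Smith, \cite{NS},
is that
\begin{equation}\label{eq1.1}
\Lambda(\cl A\times_{\alpha,r}G)=\Lambda(\cl A)
\end{equation}
for every action $\alpha$ of an amenable locally compact group $G$. They
deduced the same equality for coactions, and proved corresponding results for
six other properties. The von Neumann algebra form of (\ref{eq1.1}) had been
found earlier in \cite{A,HK}. Our purpose is to give a direct proof of these
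$C^*$-algebraic results.

For discrete groups, (\ref{eq1.1}) is due to Sinclair and Smith, \cite{SS}.
There one can compress to a F{\o}lner set and factor through matrices over
$\cl A$ (see also \cite{V} and Section~4.2 of \cite{BO}), a method which
extends to discrete quantum groups, \cite{SZ}. For general $G$, the proof in
\cite{NS} builds two factorizations by calculations with iterated integrals.
The second passes through a double crossed product, which is then identified by
Imai--Takai duality, \cite{IT}, and the result for coactions requires Katayama
duality, \cite{Ka}, in addition. Suzuki, \cite{Su}, later treated the operator
approximation properties for a wider class of groups, using mollifiers and a
completely bounded factorization, but his theorem does not address $\Lambda$.

Our approach is to construct the maps only between multiplier algebras. There
the coefficient algebra and the group unitaries are available just as they are
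for a discrete group, and the ranges of the maps require no checking.
Theorem~\ref{thm3.1} then cuts such maps down to the algebras themselves by
approximate identities. After a review of notation in the second section, the
whole proof of (\ref{eq1.1}) is given in the third. The fourth section treats
coactions, independently of the result for actions, and then the other
properties. The last section notes that amenability of the group can be
replaced by a condition on the action.

The individual ingredients are known. Transferring properties along approximate
factorizations, and slicing by concentrated or almost invariant vectors, are
taken from \cite{NS}. The identity (\ref{eq3.3}) is Fell's absorption
principle, which is also used in \cite{Su}. Theorem~\ref{thm3.1} is an
elementary relative of the transfer of approximation properties along
correspondences, due to Anantharaman-Delaroche, \cite{A}, for von Neumann
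algebras; see \cite{Ha} for a $C^*$-algebraic theory. What we add is the
observation that these ingredients suffice once they are combined at the level
of multipliers.

\section{Preliminaries}\label{sec2}

Throughout, $G$ is a locally compact group with a left Haar measure, $\lambda$
is its left regular representation, and $\cl K$ is the algebra of compact
operators on $L^2(G)$, on which $C_0(G)$ acts by multiplication. Tensor products
are minimal. There are no separability or unitality assumptions.

We use two nets of unit vectors in $C_c(G)\subseteq L^2(G)$. The first,
$\{\eta_k\}$, is any net whose supports shrink to the identity of $G$. The
second, $\{\xi_i\}$, satisfies
\begin{equation}\label{eq2.1}
\|\lambda_s\xi_i-\xi_i\|_2\to0\quad\text{uniformly for $s$ in compact sets.}
\end{equation}
Such a net exists precisely when $G$ is amenable (Appendix~G.3 of \cite{BHV}).

A bounded linear map between multiplier algebras is {\it strict} if it is
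strictly continuous on bounded sets. Integrals of multipliers are taken in the
strict topology, so strict maps commute with them. A non-degenerate
$*$-homomorphism $\cl D\to M(\cl C)$ has a unique strict extension to
$M(\cl D)$, for which we keep the same name (Chapter~2 of \cite{La}). In
particular, if $\cl D$ is a non-degenerate subalgebra of $M(\cl C)$, there is a
strict inclusion $M(\cl D)\subseteq M(\cl C)$.

If $p$ is the rank one projection onto a unit vector $\xi\in C_c(G)$, then the
{\it slice map} $L_\xi\colon M(\cl C\otimes\cl K)\to M(\cl C)$ is defined by
\begin{equation}\label{eq2.2}
(1\otimes p)\,x\,(1\otimes p)=L_\xi(x)\otimes p.
\end{equation}
It is unital, completely positive and strict. We regard a bounded strictly
continuous function $F\colon G\to M(\cl C)$ as an element of
$M(\cl C\otimes C_0(G))\subseteq M(\cl C\otimes\cl K)$. For a non-degenerate
$*$-homomorphism $j$ on $\cl C$ we then have $(j\otimes\id)(F)=j\circ F$, and
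\begin{equation}\label{eq2.3}
(1\otimes\lambda_s)F=F(s^{-1}\,\cdot\,)(1\otimes\lambda_s),\qquad
L_\xi\big(F(1\otimes\lambda_s)\big)=\int\overline{\xi(t)}\,\xi(s^{-1}t)F(t)\,dt.
\end{equation}

Given a point norm continuous action $\alpha$ of $G$ on $\cl A$, let
$\pi(a)\in M(\cl A\otimes\cl K)$ be the function $t\mapsto\alpha_{t^{-1}}(a)$,
and put $u_s=1\otimes\lambda_s$. Then $u_s\pi(a)u_s^*=\pi(\alpha_s(a))$. The
reduced crossed product $\cl B=\cl A\times_{\alpha,r}G$ is the closed span of
the elements
\begin{equation}\label{eq2.4}
b=\int f(s)\pi(a)u_s\,ds,\qquad a\in\cl A,\quad f\in C_c(G).
\end{equation}
It is a non-degenerate $C^*$-subalgebra of $M(\cl A\otimes\cl K)$. As one sees
by multiplying the elements (\ref{eq2.4}), $\pi$ maps $\cl A$ non-degenerately
into $M(\cl B)$, and $s\mapsto u_s$ is strictly continuous into $M(\cl B)$.

\section{Factorization through multiplier algebras}\label{sec3}

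We write $\cl C\prec\cl D$ if the identity of $\cl C$ is a point norm limit of
compositions $TS$, where $S\colon\cl C\to\cl D$ and $T\colon\cl D\to\cl C$ are
completely positive contractions. This is the completely positive form of the
factorization property introduced in \cite{NS}.

\begin{thm}\label{thm3.1}
Let $j\colon\cl C\to M(\cl D)$ be a $*$-homomorphism. Suppose that there is a
net of strict completely positive contractions
$\Phi_i\colon M(\cl D)\to M(\cl C)$ such that $\|\Phi_i(j(c))-c\|\to0$ for each
$c\in\cl C$. Then $\cl C\prec\cl D$.
\end{thm}

\begin{proof}
Given $c_1,\dots,c_n\in\cl C$ and $\vp>0$, choose $i$ and a positive contraction
$e\in\cl C$ so that $\|e\Phi_i(j(c_m))e-c_m\|<\vp$ for $1\le m\le n$. For $d$ in
an approximate identity of positive contractions in $\cl D$, define
\begin{equation}\label{eq3.1}
S_d(c)=d\,j(c)\,d\in\cl D,\qquad T(x)=e\,\Phi_i(x)\,e\in\cl C,
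\end{equation}
for $c\in\cl C$ and $x\in\cl D$. These maps are completely positive
contractions. The bounded net $S_d(c)$ converges strictly to $j(c)$, and
$\Phi_i$ is strict, so $TS_d(c)\to e\Phi_i(j(c))e$ in norm. Hence eventually
$\|TS_d(c_m)-c_m\|<\vp$ for $1\le m\le n$.
\end{proof}

\begin{thm}\label{thm3.2}
Let $\alpha$ be an action of $G$ on $\cl A$, and let
$\cl B=\cl A\times_{\alpha,r}G$. Then
\begin{itemize}
\item[(1)] $\cl A\prec\cl B$;
\item[(2)] $\cl B\prec\cl A\otimes\cl K$ if $G$ is amenable.
\end{itemize}
\end{thm}

\begin{proof}
(1)~~Apply Theorem~\ref{thm3.1} to $\pi\colon\cl A\to M(\cl B)$ and the
restrictions of $L_{\eta_k}$ to $M(\cl B)\subseteq M(\cl A\otimes\cl K)$. This is
permitted because, by (\ref{eq2.3}) and the continuity of the action,
\[
L_{\eta_k}(\pi(a))=\int|\eta_k(t)|^2\alpha_{t^{-1}}(a)\,dt\longrightarrow a
\]
in norm.

\medskip\noindent
(2)~~Let $U\in M(\cl B\otimes\cl K)$ be the unitary function $t\mapsto u_t$, and
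define strict unital completely positive maps
$\Phi_i\colon M(\cl A\otimes\cl K)\to M(\cl B)$ by
\begin{equation}\label{eq3.2}
\Phi_i(x)=L_{\xi_i}\big(U\,(\pi\otimes\id)(x)\,U^*\big).
\end{equation}
We have $(\pi\otimes\id)(\pi(a)u_s)=F(1\otimes\lambda_s)$, where
$F(t)=\pi(\alpha_{t^{-1}}(a))=u_t^*\pi(a)u_t$. Since
$u_tF(t)u_{s^{-1}t}^*=\pi(a)u_s$ for every $t$, the first formula in
(\ref{eq2.3}) gives
\begin{equation}\label{eq3.3}
U\,(\pi\otimes\id)(\pi(a)u_s)\,U^*=\pi(a)u_s\otimes\lambda_s.
\end{equation}
Thus $\Phi_i(\pi(a)u_s)=\langle\lambda_s\xi_i,\xi_i\rangle\,\pi(a)u_s$. For $b$
as in (\ref{eq2.4}), integration and (\ref{eq2.1}) yield
\[
\|\Phi_i(b)-b\|\le\|a\|\int|f(s)|\,\|\lambda_s\xi_i-\xi_i\|_2\,ds\longrightarrow0.
\]
These elements span a dense subspace of $\cl B$, so Theorem~\ref{thm3.1} applies
with $j$ the inclusion of $\cl B$ in $M(\cl A\otimes\cl K)$.
\end{proof}

The main theorem of \cite{NS} now follows.

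\begin{cor}\label{cor3.3}
For every action $\alpha$ of a locally compact group $G$ on a $C^*$-algebra
$\cl A$, we have $\Lambda(\cl A)\le\Lambda(\cl A\times_{\alpha,r}G)$. Equality
holds if $G$ is amenable.
\end{cor}

\begin{proof}
If $\cl C\prec\cl D$, then finite rank maps $R$ approximating the identity of
$\cl D$ give finite rank maps $TRS$ approximating the identity of $\cl C$, with
$\|TRS\|_{cb}\le\|R\|_{cb}$. Hence $\Lambda(\cl C)\le\Lambda(\cl D)$. Also
$\Lambda(\cl A\otimes\cl K)\le\Lambda(\cl A)$, as is shown by the maps
$a\otimes y\mapsto R(a)\otimes qyq$, where $R$ approximates the identity of
$\cl A$ and $q$ runs through the finite rank projections. By
Theorem~\ref{thm3.2},
\[
\Lambda(\cl A)\le\Lambda(\cl A\times_{\alpha,r}G)\le\Lambda(\cl A\otimes\cl K)
\le\Lambda(\cl A),
\]
and only the middle inequality uses amenability.
\end{proof}

\section{Coactions}\label{sec4}

The proof for coactions is the same, except that the two nets of vectors
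exchange roles. Let $W\in M(C_0(G)\otimes\cl K)$ be the unitary function
$s\mapsto\lambda_s$, so that $(W\zeta)(s,t)=\zeta(s,s^{-1}t)$ for
$\zeta\in L^2(G\times G)$. The comultiplication of $C^*_r(G)$ is
$\delta_G(y)=W(y\otimes1)W^*$, and it sends $\lambda_s$ to
$\lambda_s\otimes\lambda_s$. As in \cite{NS}, a {\it coaction} is an injective
non-degenerate $*$-homomorphism $\delta\colon\cl A\to M(\cl A\otimes C^*_r(G))$
for which
\begin{equation}\label{eq4.1}
(\delta\otimes\id)\delta=(\id\otimes\delta_G)\delta,\qquad
\delta(\cl A)(1\otimes C^*_r(G))\subseteq\cl A\otimes C^*_r(G).
\end{equation}
The crossed product $\cl B=\cl A\times_\delta G$ is the closed span of the
elements $\delta(a)(1\otimes g)$, where $a\in\cl A$ and $g\in C_0(G)$. It is a
non-degenerate $C^*$-subalgebra of $M(\cl A\otimes\cl K)$, and both
$\delta(\cl A)$ and $1\otimes C_0(G)$ are non-degenerate subalgebras of
$M(\cl B)$, \cite{LPRS}.

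\begin{thm}\label{thm4.1}
Let $\delta$ be a coaction of $G$ on $\cl A$, and let
$\cl B=\cl A\times_\delta G$. Then
\begin{itemize}
\item[(1)] $\cl A\prec\cl B$ if $G$ is amenable;
\item[(2)] $\cl B\prec\cl A\otimes\cl K$.
\end{itemize}
\end{thm}

\begin{proof}
(1)~~We apply Theorem~\ref{thm3.1} to $\delta\colon\cl A\to M(\cl B)$ and the
restrictions of $L_{\xi_i}$ to $M(\cl B)$, so we must show that
$L_{\xi_i}(\delta(a))\to a$. The use of the trivial character for this kind of
purpose goes back to Landstad, \cite{L}.

By (\ref{eq2.1}), the vector states of the $\xi_i$ converge pointwise on
$C^*_r(G)$ to a character $\tau$ with $\tau(\lambda(f))=\int f$ for
$f\in C_c(G)$. Therefore $L_{\xi_i}\to\id\otimes\tau$ in the point norm topology
on $\cl A\otimes C^*_r(G)$. Fix $f\in C_c(G)$ with $\int f=1$, and put
$y=\delta(a)(1\otimes\lambda(f))$, which lies in $\cl A\otimes C^*_r(G)$ by
(\ref{eq4.1}). Since
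\[
\|L_{\xi_i}(\delta(a)-y)\|\le\|a\|\,\|\xi_i-\lambda(f)\xi_i\|_2\longrightarrow0,
\]
the net $L_{\xi_i}(\delta(a))$ converges in norm to the element
$a'=(\id\otimes\tau)(y)=(\id\otimes\tau)(\delta(a))$ of $\cl A$. Now
$(\id\otimes\tau)\delta_G=\id$, so applying $\id\otimes\id\otimes\tau$ to the
first identity in (\ref{eq4.1}) gives $\delta(a')=\delta(a)$. Hence $a'=a$.

\medskip\noindent
(2)~~The unitary $V=1\otimes W$ belongs to $M(\cl B\otimes\cl K)$, because
$1\otimes C_0(G)$ is non-degenerate in $M(\cl B)$. Define strict unital
completely positive maps $\Phi_k\colon M(\cl A\otimes\cl K)\to M(\cl B)$ by
\begin{equation}\label{eq4.2}
\Phi_k(x)=L_{\eta_k}\big(V^*(\delta\otimes\id)(x)V\big).
\end{equation}
The first identity in (\ref{eq4.1}) says that
$V^*(\delta\otimes\id)(\delta(a))V=\delta(a)\otimes1$. For $g\in C_0(G)$, the
operator $W^*(1\otimes g)W$ is multiplication by $(s,t)\mapsto g(st)$. Writing
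$g_t(s)=g(st)$, we obtain from (\ref{eq2.3}) that
\[
\Phi_k\big(\delta(a)(1\otimes g)\big)
=\int|\eta_k(t)|^2\,\delta(a)(1\otimes g_t)\,dt
\longrightarrow\delta(a)(1\otimes g)
\]
in norm, since $t\mapsto g_t$ is continuous into $C_0(G)$. These elements span a
dense subspace of $\cl B$, so Theorem~\ref{thm3.1} applies with $j$ the
inclusion of $\cl B$ in $M(\cl A\otimes\cl K)$.
\end{proof}

\begin{cor}\label{cor4.2}
For every coaction $\delta$ of a locally compact group $G$ on a $C^*$-algebra
$\cl A$, we have $\Lambda(\cl A\times_\delta G)\le\Lambda(\cl A)$. Equality
holds if $G$ is amenable.
\end{cor}

\begin{proof}
Repeat the proof of Corollary~\ref{cor3.3}, using Theorem~\ref{thm4.1}.
\end{proof}

We finish with the remaining properties from \cite{NS}. Let $E$ be a closed
subspace of a $C^*$-algebra $\cl X$. The triple $(\cl C,\cl X,E)$ has the {\it
slice map property} if $\cl C\otimes E$ contains each $x\in\cl C\otimes\cl X$
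whose slices $(\phi\otimes\id)(x)$, $\phi\in\cl C^*$, all lie in $E$. Requiring
this for all $\cl X$ and $E$ gives the {\it general slice map property}, and
requiring it for $\cl X=K(\ell^2)$ gives the {\it slice map property for
subspaces of $K(\ell^2)$}. Requiring it for all closed ideals $E$ is {\it
exactness}, since the elements $x$ in question then form the kernel of
$\cl C\otimes\cl X\to\cl C\otimes(\cl X/E)$. The {\it operator approximation
property} (OAP) asks for a net of bounded finite rank maps $R$ on $\cl C$ with
$R\otimes\id\to\id$ in the point norm topology on $\cl C\otimes\cl X$ when
$\cl X=K(\ell^2)$, and the {\it strong OAP} asks this for all $\cl X$. Finally,
$\cl C$ is {\it nuclear} if its identity is a point norm limit of maps which
factor through matrix algebras by completely positive contractions, \cite{BO}.

\begin{thm}\label{thm4.3}
Let $\cl B$ be the reduced crossed product of $\cl A$ by an action or a coaction
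of an amenable locally compact group. Each of the following holds for $\cl A$ if
and only if it holds for $\cl B$: the CBAP, nuclearity, the general slice map
property, the slice map property for subspaces of $K(\ell^2)$, the OAP, the
strong OAP, and exactness.
\end{thm}

\begin{proof}
The CBAP has been dealt with. For the others we use the transfer argument of
\cite{NS}, which we include in full. Suppose that
$S_i\colon\cl C\to\cl D_i$ and $T_i\colon\cl D_i\to\cl C$ are completely
positive contractions with $T_iS_i\to\id$ in the point norm topology, and that
one of the listed properties holds for every $\cl D_i$. We claim that it holds
for $\cl C$. Note that $(T_iS_i\otimes\id)(x)\to x$ for every $\cl X$ and every
$x\in\cl C\otimes\cl X$, by density of the algebraic tensor product.

For nuclearity, the OAP and the strong OAP, consider finitely many elements to
be approximated. First choose $i$ so that $T_iS_i$ (or $T_iS_i\otimes\id$)
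nearly fixes them, and then choose a map $R$ on $\cl D_i$, of the required kind,
which does the same for their images under $S_i$ (or $S_i\otimes\id$). The map
$T_iRS_i$ is as required for $\cl C$. For the slice map properties and
exactness, suppose that all slices of $x\in\cl C\otimes\cl X$ lie in $E$. The
same is then true of $(S_i\otimes\id)(x)$, which therefore belongs to
$\cl D_i\otimes E$. Thus $x=\lim_i(T_iS_i\otimes\id)(x)\in\cl C\otimes E$, and
the claim is proved.

Each property passes from $\cl A$ to $M_n(\cl A)$ by working entrywise. It then
passes to $\cl A\otimes\cl K$, by the claim applied to the compressions onto
$\cl A\otimes q\cl Kq$ for finite rank projections $q$. Since
$\cl A\prec\cl B\prec\cl A\otimes\cl K$ by Theorem~\ref{thm3.2} or
Theorem~\ref{thm4.1}, two more applications of the claim complete the proof.
\end{proof}

\section{Concluding remarks}\label{sec5}

The dual coaction, on which the argument of \cite{NS} is based, can be
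recognized on the right hand side of (\ref{eq3.3}). All that we have used is
that it extends to a strict homomorphism of $M(\cl A\otimes\cl K)$. The
substance of the duality theorem, that the image of $\cl A\otimes\cl K$ is
exactly the double crossed product, is never needed, because (\ref{eq3.1})
brings the maps into the correct algebras automatically.

Amenability cannot simply be omitted from (\ref{eq1.1}). As is pointed out in
\cite{NS}, Haagerup's example $\mathbb Z^2\rtimes SL(2,\mathbb Z)$, \cite{H},
gives a crossed product of $C(\mathbb T^2)$ without the CBAP. It can, however,
be replaced by a positive approximation property for the action, of the kind
introduced by Exel and Ng, \cite{EN}. Suppose that there is a net
$\zeta_i\in C_c(G,\cl A)$ with $\|\int\zeta_i(t)^*\zeta_i(t)\,dt\|\le1$ such
that, for each $a\in\cl A$,
\[
h_i(s,a)=\int\zeta_i(t)^*\,a\,\alpha_s(\zeta_i(s^{-1}t))\,dt\longrightarrow a
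\]
in norm, uniformly for $s$ in compact sets. Let
$Z_i=\pi\circ\zeta_i\in M(\cl B\otimes\cl K)$, choose a unit vector
$\chi_i\in C_c(G)$ equal to a constant $\kappa_i>0$ on the support of $\zeta_i$,
and replace (\ref{eq3.2}) by
\[
\Phi_i(x)=\kappa_i^{-2}L_{\chi_i}\big(Z_i^*U(\pi\otimes\id)(x)U^*Z_i\big).
\]
These maps are strict and completely positive. By (\ref{eq2.3}) and
(\ref{eq3.3}),
\[
\Phi_i(1)=\pi\Big(\int\zeta_i(t)^*\zeta_i(t)\,dt\Big)\le1,\qquad
\Phi_i(\pi(a)u_s)=\pi(h_i(s,a))\,u_s.
\]
Integrating as before, we find that $\Phi_i(b)\to b$ for all $b\in\cl B$, so
$\cl B\prec\cl A\otimes\cl K$. Thus (\ref{eq1.1}) and the conclusion of
Theorem~\ref{thm4.3} hold for such actions of arbitrary locally compact groups.

\end{document}
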